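\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\H{\mathcal{H}}
\def\Net{\mathcal{N}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\opt}{opt}

\begin{document}

\title{\bf Convex $n$-Fold Integer Maximization:\\ The Optimal Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a fixed matrix with $r$ linking rows, let $d\ge2$ be fixed, and let $c$ be a convex function on $\R^d$ given by a comparison oracle. We solve the convex $n$-fold integer program
$$\max\,\{c(w_1x,\dots,w_dx):\ A^{(n)}x=b,\ l\le x\le u,\ x\in\Z^{nt}\}$$
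with $O(n^{d+r-1+\varepsilon})$ operations, for any $\varepsilon>0$. The exponent in earlier algorithms is at least $d-1$ times the Graver complexity of $A$. We also prove that $d+r-1$ is the optimal exponent for every $d\ge2$ and every $r$. The worst-case number of queries is determined up to logarithmic factors. It is $\Theta(n^{r+1})$ for $d=2$, and $\Theta(n^{r+2}\alpha(n))$ for $d=3$ and $r\ge2$, where $\alpha$ is the inverse Ackermann function. For $p\times p\times n$ transportation problems we determine the exponent to within one.
\vskip.2cm\noindent
{\em keywords:} $n$-fold integer programming, convex maximization, Graver basis, Lagrangian relaxation, upper envelope, transportation problem, oracle complexity.
\end{abstract}

\section{Introduction}

The first polynomial time algorithm for $n$-fold integer programming had a running time whose degree was governed by the Graver complexity of the defining matrix \cite{DHOW}. For linear objectives this dependence has since disappeared: there are cubic \cite{HOR}, strongly polynomial \cite{KLO} and nearly linear \cite{CEHRW} algorithms. For convex maximization it has remained. In this article we remove it and determine what must take its place.

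Let $A$ be an $(r+s)\times t$ integer matrix, with top block $A_1$ of $r$ rows and bottom block $A_2$ of $s$ rows. Split $x\in\Z^{nt}$ into {\em bricks} $x^1,\dots,x^n\in\Z^t$. The $n$-fold system $A^{(n)}x=b$ consists of the $r$ {\em linking equations} $A_1\sum_ix^i=b^0$ and the local equations $A_2x^i=b^i$.

\vskip.2cm\noindent
{\bf Convex $n$-Fold Integer Maximization.} The input consists of $n$, integer vectors $b,l,u$, an integer $d\times nt$ matrix $W=(W^1,\dots,W^n)$ with rows $w_1,\dots,w_d$, and an oracle that compares the values of a convex function $c:\R^d\to\R$ at any two points. Find a maximizer of $c(Wx)$ over
$$X:=\{x\in\Z^{nt}:\ A^{(n)}x=b,\ l\le x\le u\},$$
or report that $X$ is empty.

\vskip.2cm
We call $Q:=\conv(WX)$ the {\em shadow} of the program. The maximum is attained at one of its vertices. Throughout, $d\ge2$ and $A$ are fixed, and implied constants may depend on them. Rounding counts as an arithmetic operation.

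The main theorem of De Loera, Hemmecke, Onn, Rothblum and Weismantel \cite{DHORW} states that this problem is solvable in polynomial time. Their algorithm follows the edge-direction method of \cite{OR}. It projects the $O(n^{g(A)})$ elements of the Graver basis of $A^{(n)}$, where $g(A)$ is the Graver complexity, and solves a linear integer program for each vertex of the zonotope they generate. With the solver of \cite{CEHRW} this gives the bound $n^{(d-1)g(A)+1+o(1)}$. We know of no better general bound, although Onn and Rozenblit \cite{ORo} showed that constantly many linear programs suffice when $W$ has bounded entries. The Graver complexity is unbounded already for $r=1$, and it grows exponentially in $q$ for $3\times q\times n$ tables \cite{BO}.

Our key lemma reduces a program to a few much smaller ones. Let $\G$ be the Graver basis of $A_2$, and put
$$X_i:=\{x\in\Z^t:\ A_2x=b^i,\ l^i\le x\le u^i\}.$$
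Call $W$ {\em separated} if, for each $g\in\G$, the vectors $W^1g,\dots,W^ng$ are distinct and nonzero. A perturbation always achieves this.

\begin{lemma}\label{Reduction}
Let $D:=d+r-1$. There is a constant $C$, depending only on $d$ and $A$, with the following property for every fixed $m\ge2$ and all large $n$. Given a program with $W$ separated and all $X_i$ nonempty, one can compute with $O(n)$ operations at most $Cm^D(\log m)^{2D}$ partial assignments, each fixing all but at most $Cn/m$ bricks to points of their sets $X_i$, such that every vertex of $Q$ equals $Wx$ for some $x\in X$ extending one of them.
\end{lemma}

Applying the lemma recursively gives our main theorem.

\begin{theorem}\label{Main}
For every fixed $d\ge2$, $(r+s)\times t$ integer matrix $A$ and $\varepsilon>0$, there is a deterministic strongly polynomial algorithm that solves convex $n$-fold integer maximization with $O(n^{d+r-1+\varepsilon})$ arithmetic operations and oracle queries.
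\end{theorem}

Thus $s$, $t$ and the entries of $A$ affect only the constant factor. Moreover, $r$ may be replaced by $\rank A-\rank A_2$. Indeed, if a row of $A_1$ depends linearly on the other rows of $A$, its linking equation is either redundant or contradictory, and we can tell which in linear time.

The theorem covers the form $x\in\N^{nt}$ used in \cite{DHORW}. If $Ax=0$ has no nonzero nonnegative solution, then $\pi A\ge(1,\dots,1)$ for a fixed integer vector $\pi$, and $\pi\cdot(b^0,\sum_{i\ge1}b^i)$ bounds every variable. Otherwise the underlying polyhedron is empty or unbounded. In that case \cite{DHORW} asks only for a report of infeasibility or unboundedness, which one linear program provides.

The linear case suggests that $r$ might be removed from the exponent as well. It cannot.

\begin{theorem}\label{Lower}
For every $d\ge2$ and $r\ge0$ there is a $\{0,\pm1\}$-matrix $A$ with $r$ linking rows for which every algorithm needs $\Omega(n^{d+r-1})$ oracle queries. This holds for randomized algorithms with success probability $2/3$ and unlimited time, and for programs over $\N^{nt}$ whose data are bounded by a polynomial in $n$.
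\end{theorem}

In particular, in the oracle model the problem is not fixed-parameter tractable in $A$, even for $d=2$. It is then natural to ask whether the number of queries needed is exactly of order $n^{d+r-1}$. The answer is yes for $d=2$, and no for $d\ge3$ as soon as there is a linking equation.

\begin{theorem}\label{Vertices}
Let $d\ge2$ and $r\ge1$.
\begin{enumerate}
\item[(a)] For every $A$ with $r$ linking rows, the shadow has $O(n^{d+r-1}\alpha(n)\log^{d-2}n)$ vertices. It has $O(n^{r+1})$ vertices if $d=2$, and $O(n^{d+r-1}\alpha(n)\log^{d-3}n)$ vertices if $3\le d\le r+1$.
\item[(b)] For some $A$ with $r$ linking rows, the shadow can have $\Omega(n^{d+r-1}\alpha(n)^{d-2})$ vertices.
\end{enumerate}
The bounds in (a) also hold for the number of queries made by a polynomial time algorithm, and the bound in (b) holds for the number of queries made by any algorithm.
\end{theorem}

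Here is the consequence for the principal application in \cite{DHORW}.

\begin{corollary}\label{Threeway}
{\bf (convex 3-way transportation)} For fixed $d\ge2$, $p$, $q$ and $\varepsilon>0$, convex integer maximization over $p\times q\times n$ tables with given line sums is solvable with $O(n^{d+(p-1)(q-1)-1+\varepsilon})$ operations and queries. For $p=q\ge3$, every algorithm needs $\Omega(n^{d+(p-1)^2-2})$ queries.
\end{corollary}

Some gaps remain. We do not remove the factor $n^\varepsilon$ from the running time. The bounds of Theorem \ref{Vertices} match for $d=2$, and for $d=3$ with $r\ge2$, but otherwise differ by logarithmic factors. Finally, the exponent is optimal for the worst matrix with $r$ linking rows; particular matrices can be easier.

We use several ideas from earlier work. Enumerating the cells of an arrangement in order to decouple blocks appears in \cite{DDW}. Dadush, L\'eonard, Rohwedder and Verschae \cite{DLRV} combine guessed dual multipliers with proximity, for box constraints and a matrix $W$ with small entries. The proximity theorem we need is from \cite{CEHRW}. Our geometric lemma concerns overlays of piecewise linear envelopes in $\R^D$. For two envelopes, Koltun and Wenk \cite{KW} proved the bound $O(N^{D+\varepsilon})$, and $O(N^2\alpha(N)\log N)$ for $D=2$. We obtain a logarithmic overhead in every dimension and for any fixed number of envelopes, by combining Weibel's extreme corner argument \cite{Wei} with the deletion induction of \cite{ESS} and random sampling in the style of \cite{CS}. The construction for Theorem \ref{Lower} is an integer primal version of the nested zigzags that R\"orig, Witte and Ziegler \cite{RWZ} used for planar sections of zonotopes. We verify it through the sawtooth expansion of the square, familiar from \cite{Yar}.

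Section \ref{Proofs} proves the key lemma and the three theorems. Section \ref{Applications} treats transportation problems, including Corollary \ref{Threeway}, and packing problems.

\section{Proofs}\label{Proofs}

We begin with an outline. A vertex of $Q$ is the unique maximizer of some $\lambda\in\R^d$. If the linking equations are priced by optimal multipliers $y\in\R^r$, each brick can be optimized on its own. The results depend only on the position of $(\lambda,y)$ among $O(n)$ hyperplanes, and up to scaling this point has $d+r-1$ degrees of freedom. An integer optimum differs from these separate optima in boundedly many bricks. The difficulty is to identify those bricks without raising the exponent. We show that each of them is among the first few in one of boundedly many rankings, and that recording the tops of these rankings costs only logarithmic factors.

\paragraph{Overlays of envelopes.}
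Fix $D$, $k$ and $h$. A {\em system} in $\R^D$ is a finite linearly ordered set of {\em items}. Each item $j$ has one of $k$ colors, an affine function $f_j$, and at most $h$ hyperplanes, called its {\em walls}. It also has a rule that declares it {\em active} or not for each choice of sides of its walls. A {\em cell} is an open cell of the arrangement of all walls.

At a point $z$ of a cell, rank the active items of each color by decreasing $f_j(z)$, breaking ties by the given order. The first item of a color is its {\em leader}. The {\em $K$-pattern} of $z$ consists of its cell and, for each color, the list of the first $K$ items, or of all active items if there are fewer. The points with a given pattern form a convex set, the {\em region} of the pattern. Put
$$\psi_0(N):=1,\qquad \psi_D(N):=N^D\alpha(N)\log^{D-1}N\quad(D\ge1).$$

For a closed cube $\Omega$ and a $1$-pattern with cell $F$ and leaders $\tau_a$, we will use the polytope
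\begin{equation}\label{Polytope}
R:=\{z\in\Omega\cap\overline F:\ f_{\tau_a}(z)\ge f_j(z)\text{ for each color $a$ and each $j$ of color $a$ active on }F\}.
\end{equation}

\begin{lemma}\label{Patterns}
For fixed $D,k,h,K$, a system of $N$ items has $O(\psi_D(N))$ $K$-patterns.
\end{lemma}

\begin{proof}
{\em Step 1: reduction to $K=1$.} Give each item an independent uniform label in $\{1,\dots,K\}$, and regard each pair (color, label) as a new color. For a given $K$-pattern, with probability at least $K^{-kK}$ the $e$-th item of every list receives label $e$, for all $e$. In that event the lists can be read off from the new leaders at any point of the region. Hence, for some labeling, the number of new $1$-patterns is at least $K^{-kK}$ times the number of $K$-patterns.

Let $P_{D,k}(N)$ be the maximum number of $1$-patterns. Clearly $P_{0,k}(N)=1$.

{\em Step 2: $P_{D,k}(N)\le\binom kDP_{D,D}(N)$ for $k\ge D\ge1$.} Choose one point in each region, and a cube $\Omega$ containing these points in its interior. Add small generic constants to the $f_j$, ordered in accordance with the tie-breaking. The chosen points keep their patterns. For a set $J$ of $D$ colors, let $S_J$ be the system obtained by making all items of other colors permanently inactive, keeping their walls. It has at most $P_{D,D}(N)$ patterns. Each vertex of a polytope \eqref{Polytope} of $S_J$ is one of finitely many affine functions of the constants of the items with colors in $J$. By genericity, no two items with a color outside $J$ have equal values at such a vertex.

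Choose a linear function with a unique minimizer on every nonempty polytope \eqref{Polytope} of the whole system and of each $S_J$. Consider one of the original patterns, and let $z$ be the minimizer on its polytope. By linear programming duality, $z$ remains a minimizer when all but at most $D$ of the inequalities between items are dropped. So for some $J$, the point $z$ is the minimizer on the polytope of the induced pattern of $S_J$. That pattern determines the cell, the leaders in $J$, and $z$. In every other color, the leader is the unique active item of largest value at $z$. Thus $J$ and a pattern of $S_J$ determine the original pattern.

{\em Step 3: induction on $D$.} For $D=1$ and one color, the leaders form the upper envelope of $O(N)$ segments and rays. Hence $P_{1,1}(N)=O(N\alpha(N))$ by the Hart--Sharir theorem \cite{HS}.

Let $D\ge2$, and let $S$ be a system with $N$ items and $D$ colors. A pattern in which $j$ is not a leader is determined by a pattern of $S-j$ and a choice of sides of the walls of $j$. A region of $S-j$ that meets no wall of $j$ yields at most one such pattern, and any other region yields at most $2^h$. The regions of $S-j$ that meet a given wall give distinct patterns of the restriction of $S-j$ to that wall. Every pattern has at most $D$ leaders, so summing over $j$ gives
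$$(N-D)P_{D,D}(N)\ \le\ N\bigl(P_{D,D}(N-1)+h2^hP_{D-1,D}(N-1)\bigr).$$
Put $\beta(N):=P_{D,D}(N)/(N(N-1)\cdots(N-D+1))$. Dividing by $N(N-1)\cdots(N-D)$ and using the induction hypothesis, we get
$$\beta(N)\le\beta(N-1)+O\bigl(\alpha(N)\log^{D-2}N/N\bigr).$$
Therefore $\beta(N)=O(\alpha(N)\log^{D-1}N)$, as required.
\end{proof}

The algorithm needs simplices in place of regions.

\begin{lemma}\label{Cover}
Fix $D\ge1$, $k$ and $h$. For a system of $N$ items, any cube $\Omega\subset\R^D$ is a union of $O(\psi_D(N))$ full-dimensional simplices $\sigma$ with the following properties. The interior of $\sigma$ lies in a cell. In each color that has active items on this cell, one of them has the largest value throughout $\sigma$. Each vertex of $\sigma$ is the intersection of $D$ hyperplanes, each of which is a wall, supports a facet of $\Omega$, or has the form $f_j=f_{j'}$.
\end{lemma}

\begin{proof}
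Translate every wall and shift every $f_j$ by small independent generic amounts. The full-dimensional polytopes \eqref{Polytope} of the perturbed system cover $\Omega$, and exactly $D$ of their defining inequalities are tight at each vertex. Triangulate each of them by pulling its vertices. This uses no new vertices and at most one simplex per flag of faces, hence at most $D!$ simplices per vertex.

To count the pairs $(R,z)$ with $z$ a vertex of $R$, add two items of a new color for each wall. Each is active on one side of the wall, and its value there is minus the distance to the wall. Take an interior point of $R$ very close to $z$. Its $(D+1)$-pattern determines $R$, and its lists include all items and walls whose inequalities are tight at $z$. So it determines $z$ up to $O(1)$ choices. By Lemma \ref{Patterns} there are $O(\psi_D(N))$ pairs.

Now let the perturbation tend to zero along a sequence on which the sides, the leaders and the equations defining the vertices of all simplices stay the same. Only constant terms were perturbed, so the vertices converge. The limit simplices cover $\Omega$, and hence so do the full-dimensional ones. The inequalities in \eqref{Polytope} persist in the limit, which gives the stated properties.
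\end{proof}

\paragraph{The structure of optimal solutions.}
We may assume that $\G$ and all $X_i$ are nonempty, since otherwise $X$ has at most one point. For $x\in X_i$ put
$$\Gamma_i(x):=\{g\in\G:\ x+g\in X_i\}.$$
Recall the basic property of Graver bases (see \cite{DHORW}): if $x,x'\in X_i$, then $x'-x$ is a sum of elements $g\in\G$ lying in its orthant, and each of them satisfies $x+g\in X_i$ and $x'-g\in X_i$. Define
$$\ell_{i,g}(\lambda,y):=(\lambda W^i-yA_1)g\qquad(\lambda\in\R^d,\ y\in\R^r),$$
and let $\opt_i(\lambda,y)$ be the set of maximizers of $\lambda W^i-yA_1$ over $X_i$. Then $x\in\opt_i(\lambda,y)$ if and only if $\ell_{i,g}(\lambda,y)\le0$ for all $g\in\Gamma_i(x)$. It is the only maximizer if and only if all these inequalities are strict. In particular, $\opt_i$ depends only on the signs of the $\ell_{i,g}$, and it is a single point when none of them vanishes.

We use two proximity results. By Cook, Gerards, Schrijver and Tardos \cite{CGST}, every vertex of an integer hull lies near a vertex of the linear relaxation, within a distance depending only on the constraint matrix. Listing the integer points near these vertices gives the first result.

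\begin{proposition}\label{Small}
For a fixed integer matrix $B$, given integer vectors $b,l,u$, one can compute with $O(1)$ operations a set of $O(1)$ integer solutions of $Bx=b$, $l\le x\le u$ that includes every vertex of the convex hull of all integer solutions.
\end{proposition}

The second is the proximity theorem of \cite[Section 4]{CEHRW}.

\begin{proposition}\label{Proximity}
There is an integer $\kappa$, depending only on $A$, such that the following holds. If $X\ne\emptyset$ and $\bar x$ is an optimal vertex of
\begin{equation}\label{Relaxation}
\max\Bigl\{wx:\ A_1\sum_ix^i=b^0,\ x^i\in\conv X_i\ \ (i=1,\dots,n)\Bigr\},
\end{equation}
then some maximizer $x$ of $w$ over $X$ satisfies $\|x-\bar x\|_1\le\kappa$.
\end{proposition}

Next we justify the assumption that $W$ is separated.

\begin{lemma}\label{Separate}
With $O(n)$ operations one can compute a separated integer matrix $\widetilde W$ of polynomial size with the following property. For every vertex $v$ of $Q$ there is a vertex $\tilde v$ of $\conv(\widetilde WX)$ such that $x\in X$ and $\widetilde Wx=\tilde v$ imply $Wx=v$.
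\end{lemma}

\begin{proof}
Fix $\nu\in\Z^t$ with $\nu g\ne0$ for all $g\in\G$. Obtain $\widetilde W^i$ from $MW^i$ by adding $i\nu$ to its first row. If $M>n\max_g|\nu g|$, reduction modulo $M$ shows that $\widetilde W$ is separated.

Let $L\ge2$ bound $n$ and the absolute values of the entries of $W,l,u$. By Cramer's rule, each vertex $v$ of $Q$ is the unique maximizer of an integer vector $\lambda$ with $\|\lambda\|_\infty\le L^{O(1)}$. On $X$, the function $\lambda\widetilde Wx$ differs from $M\lambda Wx$ by at most $L^{O(1)}$, and $\lambda Wx$ is an integer. So if $M$ is a large fixed power of $L$, every maximizer $x$ of $\lambda\widetilde W$ satisfies $Wx=v$. Let $\tilde v$ be any vertex of $\conv(\widetilde WX)$ that maximizes $\lambda$.
\end{proof}

Call $\lambda\ne0$ {\em generic} if $\lambda W^ig\ne\lambda W^jg$ for all $g\in\G$ and $i\ne j$. When $W$ is separated, only finitely many hyperplanes are excluded. The Lagrangian dual function of \eqref{Relaxation}, with $w=\lambda W$, is
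$$\Phi(\lambda,y):=yb^0+\sum_i\max\{(\lambda W^i-yA_1)x:\ x\in X_i\}.$$
If $X\ne\emptyset$, then $\Phi(\lambda,\cdot)$ attains its minimum, which is the value of \eqref{Relaxation}. From now on put $K:=\kappa+|\G|$.

\begin{lemma}\label{Structure}
Let $X\ne\emptyset$, let $\lambda$ be generic, let $y$ minimize $\Phi(\lambda,\cdot)$, and choose any $\xi^i\in\opt_i(\lambda,y)$. For $g\in\G$, rank the indices $i$ with $g\in\Gamma_i(\xi^i)$ by decreasing $\lambda W^ig$. Let $T_g$ consist of the first $K$ of them, or of all if there are fewer. Then some maximizer $x$ of $\lambda W$ over $X$ satisfies $x^i=\xi^i$ for all $i\notin\bigcup_gT_g$.
\end{lemma}

\begin{proof}
Take $\bar x$ and $x$ as in Proposition \ref{Proximity}. By duality, $\bar x^i\in\conv\opt_i(\lambda,y)$ for every $i$. As $\lambda$ is generic, for each $g$ at most one index $i$ has $\ell_{i,g}(\lambda,y)=0$. Thus $\bar x^i=\xi^i$ for all but at most $|\G|$ indices, and the set $E:=\{i:x^i\ne\xi^i\}$ has at most $K$ elements.

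Let $i\in E$, and choose $g\in\G$ with $\xi^i+g\in X_i$ and $x^i-g\in X_i$. Suppose that some $j\notin E$ precedes $i$ in the ranking for $g$. Then $x^j+g\in X_j$ and $\lambda W^jg>\lambda W^ig$. Subtracting $g$ from $x^i$ and adding it to $x^j$ gives a better point of $X$, a contradiction. So $i$ and all its predecessors lie in $E$, and hence $i\in T_g$.
\end{proof}

\paragraph{The algorithm.}
We need the deterministic construction of nets \cite{Mat,CM}.

\begin{proposition}\label{Nets}
Fix $e$ and $h$. There is a constant $C'$ such that, for each fixed $m\ge2$, one can compute from any $N$ points in $\R^e$, with $O(N)$ operations, a subset of at most $C'm\log m$ of them that meets every intersection of at most $h$ open halfspaces containing more than $N/m$ of the points.
\end{proposition}

We can now prove the key lemma.

\begin{proof}[Proof of Lemma \ref{Reduction}]
By Proposition \ref{Small}, compute for each $i$ a set $V_i\subseteq X_i$ of bounded size containing the vertices of $\conv X_i$. The {\em type} of brick $i$ is the family $\{\Gamma_i(x):x\in V_i\}$ of subsets of $\G$. The number of types is bounded. Represent brick $i$ by the point $W^i\in\R^{dt}$. For each type $\theta$, apply Proposition \ref{Nets} with $h=|\G|+1$ to obtain disjoint nets $\Net_{\theta,1},\dots,\Net_{\theta,K}$, each for the bricks of type $\theta$ not in the preceding nets. Their $O(m\log m)$ members are the {\em sample bricks}.

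Let $\Omega$ be one of the $2(D+1)$ facets of the cube $[-1,1]^{d+r}$ in $(\lambda,y)$-space. Since $W$ is separated, no $\ell_{i,g}$ vanishes identically on $\Omega$. Define a system on the affine hull of $\Omega$, with one item $(i,g)$ for each $i\in\Net_{\theta,k}$ and $g\in\G$. Its color is $(g,\theta,k)$, its function is $\lambda W^ig$, and its walls are the hyperplanes $\ell_{i,g'}=0$ for $g'\in\G$. It is active where the unique point $\xi^i\in\opt_i$ has $g\in\Gamma_i(\xi^i)$. Lemma \ref{Cover} covers $\Omega$ by $O(m^D\log^{2D}m)$ simplices. Since $m$ is fixed, exhaustive search finds such a cover with a bounded number of operations.

Each simplex $\sigma$ gives one partial assignment. Call a brick $i$ {\em steady} if no $\ell_{i,g}$ takes both signs on $\sigma$. A steady brick has a unique maximizer $\xi^i\in V_i$ throughout the interior of $\sigma$, and by continuity $\xi^i\in\opt_i$ on all of $\sigma$. All sample bricks are steady. We fix $x^i:=\xi^i$ for each steady brick $i$ outside the sample that satisfies the following condition, where $\theta$ is its type:
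\begin{quote}
$(*)$\quad for every $g\in\Gamma_i(\xi^i)$ and $k\le K$ there is $j\in\Net_{\theta,k}$ with $g\in\Gamma_j(\xi^j)$ and $\lambda W^jg\ge\lambda W^ig$ throughout $\sigma$.
\end{quote}
All of this can be tested at the vertices of $\sigma$, with $O(n)$ operations in total.

{\em Few bricks remain free.} Let $i$ be a free brick of type $\theta$ outside the sample. If $i$ is not steady, then for some $g$ and some vertices $(\lambda,y)$, $(\lambda',y')$ of $\sigma$, the point $W^i$ lies in
$$\{Y\in\R^{d\times t}:\ (\lambda Y-yA_1)g>0>(\lambda'Y-y'A_1)g\}.$$
This set misses $\Net_{\theta,1}$, because sample bricks are steady.

If $i$ is steady, then $(*)$ fails for some $g$ and $k$. Put $\Gamma:=\Gamma_i(\xi^i)\in\theta$, and let $(\lambda_0,y_0)$ be the barycenter of $\sigma$. Let $(j,g)$ be the active item of color $(g,\theta,k)$ that is largest throughout $\sigma$. For some vertex $(\lambda,y)$ of $\sigma$, the point $W^i$ lies in
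$$\{Y:\ (\lambda_0Y-y_0A_1)g'<0\text{ for all }g'\in\Gamma,\quad \lambda Yg>\lambda W^jg\}.$$
Here the last inequality is omitted if the color has no active item. This set misses $\Net_{\theta,k}$. Indeed, a member $i'$ of the net lying in it has type $\theta$, so $\Gamma=\Gamma_{i'}(x)$ for some $x\in V_{i'}$, and the first inequalities force $x=\xi^{i'}$. Then $(i',g)$ is active, contrary to the choice of $j$ or to the absence of active items.

The number of sets of these two kinds is bounded independently of $m$. Each contains at most $n/m$ bricks of the relevant type outside the sample. So $O(n/m+m\log m)$ bricks remain free, with a constant independent of $m$. For large $n$ this is at most $Cn/m$.

{\em No vertex is lost.} Let $v$ be a vertex of $Q$. Choose a generic $\lambda$ maximized only at $v$, and a minimizer $y$ of $\Phi(\lambda,\cdot)$. After positive scaling, $(\lambda,y)$ lies in one of our simplices $\sigma$. Apply Lemma \ref{Structure}, using the points $\xi^i$ defined above for the steady bricks and arbitrary maximizers for the others. By $(*)$ and genericity, a fixed brick $i$ has at least $K$ predecessors in the ranking for each $g\in\Gamma_i(\xi^i)$. So it belongs to no $T_g$. The maximizer $x$ given by the lemma therefore extends the assignment of $\sigma$, and $Wx=v$.
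\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We list feasible points whose images include all vertices of the shadow. By Lemma \ref{Separate}, it suffices to do so for a separated matrix. If $n$ is below a suitable constant, apply Proposition \ref{Small} to $A^{(n)}$. Otherwise apply Lemma \ref{Reduction}. Each partial assignment leaves a program of the same kind on the free bricks, with a new $b^0$ and a matrix that is still separated. We treat these programs recursively. The shadow of each, suitably translated, is contained in the shadow of its parent. If it contains a vertex of the latter, that point is one of its own vertices. So by induction the list has the required property.

Choose $m>2C$ so large that $Cm^D(\log m)^{2D}\le\frac12(m/C)^{D+\varepsilon}$. The number of operations satisfies
$$T(n)\ \le\ \tfrac12(m/C)^{D+\varepsilon}\,T(Cn/m)+O(n).$$
Since $D\ge1$, this gives $T(n)=O(n^{D+\varepsilon})$.

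At each node of the recursion, store the new assignment and the sum of $W^ix^i$ over all bricks fixed so far, using the original $W$. Then each listed point $x$ is represented implicitly, and $Wx$ is available with $O(1)$ operations. If the list is empty, so is $X$. Otherwise we find the best point with one query per point and reconstruct it. Each simplex is computed from boundedly many entries of $\widetilde W$, and the remaining data are sums of $O(n)$ numbers of polynomial size. So the algorithm is strongly polynomial.
\end{proof}

\paragraph{Counting vertices.}
For the sharper bounds we consider only those multipliers that are optimal.

\begin{proof}[Proof of Theorem \ref{Vertices}(a)]
By Lemma \ref{Separate} we may assume that $W$ is separated. Each vertex of $Q$ is the unique maximizer of $\lambda=(\mu,1)$ or of $\lambda=(\mu,-1)$ for an open set of $\mu\in\R^{d-1}$. By symmetry we count the vertices of the first kind. Let $\H$ be the arrangement in $(\mu,y)$-space formed by the hyperplanes $\ell_{i,g}=0$ and $y_k=0$.

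For each $\mu$, let $y(\mu)$ be the lexicographic minimizer of $(\Phi,\|y\|_1,y_1,\dots,y_r)$. These functions are convex, and they are affine on the closure of each face of $\H$. Hence $y=y(\mu)$ if and only if their vector of one-sided derivatives is lexicographically positive in every direction $(0,e)$ with $e\ne0$. This condition depends only on the relatively open face containing $(\mu,y)$. So the graph of $y(\cdot)$ is a union of faces. Call those of dimension $d-1$ {\em sheets}. They project to disjoint open convex polyhedra whose union is dense in $\R^{d-1}$. The affine hull $\Pi$ of a sheet is an intersection of $r$ hyperplanes of $\H$, so there are $O(n^r)$ such flats. We use $\mu$ as the coordinate on each of them.

Define a system on $\Pi$ with an item $(i,g)$ for all $i$ and $g\in\G$, of color $g$ and with function $\lambda W^ig$. Its walls are cut out by those hyperplanes $\ell_{i,g'}=0$ and $y_k=0$ that meet $\Pi$ without containing it. It is active where $g\in\Gamma_i(\xi^i)$, with $\xi^i$ the lexicographically first point of $\opt_i$. The sheets spanning $\Pi$ are cells of this system. A {\em state} is the $K$-pattern, in this system, of a point of such a sheet at which $\lambda$ is generic.

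A state determines all $\xi^i$ and all $T_g$. By Lemma \ref{Structure}, each vertex being counted is the image of a point of $X$ that agrees with $\xi$ outside $\bigcup_gT_g$, for some state. It is then a vertex of the shadow of a program with at most $K|\G|$ bricks. By Proposition \ref{Small}, each state accounts for $O(1)$ vertices. By Lemma \ref{Patterns}, the number of states is
\begin{equation}\label{First}
O\bigl(n^r\psi_{d-1}(n)\bigr).
\end{equation}

We count the states in a second way. For a state with sheet $F$, let $U\subseteq\R^{d-1}$ be the set of $\mu$ at which, among the items active on $F$, the listed items of each color are strictly in their listed order and strictly exceed the unlisted ones. This set is nonempty, open and convex. It contains a cell of the arrangement of the $O(n^2)$ hyperplanes $\lambda W^ig=\lambda W^jg$ in $\R^{d-1}$.

The states for which $U$ lies in the projection of $F$ have pairwise disjoint sets $U$. So there are $O(n^{2d-2})$ of them. For any other state, $U$ meets the boundary of that projection. Being open, it does so at a point $\mu'$ that lies on just one wall $\eta$, where coinciding walls are counted once. Restrict the system to $\eta$, evaluating the activity rules as on the side of $\eta$ containing $F$. The state is determined by $\Pi$, $\eta$, this side, and the $K$-pattern of $\mu'$ in the restricted system. Thus the number of states is also
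\begin{equation}\label{Second}
O\bigl(n^{2d-2}+n^{r+1}\psi_{d-2}(n)\bigr).
\end{equation}
The general bound is \eqref{First}, and the two refinements follow from \eqref{Second}, since $2d-2\le d+r-1$ when $d\le r+1$.

For the statement about queries, take the list in the proof of Theorem \ref{Main}, extract the vertices of $Q$ by linear programming, and compare only these.
\end{proof}

\paragraph{Lower bounds.}
The oracle may be queried anywhere in $\R^d$, so we first check that many vertices do force many queries.

\begin{lemma}\label{Queries}
Suppose that $Q$ has $V$ vertices. An algorithm that makes at most $T$ queries, and for every convex $c$ returns an optimal solution with probability at least $2/3$, has $T\ge V/3-1/2$.
\end{lemma}

\begin{proof}
Run the algorithm on $c_0(z):=\operatorname{dist}(z,Q)$. A run involves at most $2T+1$ points of $\R^d$, namely those queried and the image of the output. So some vertex $v$ is involved with probability at most $(2T+1)/V$. Let $\lambda$ be maximized over $Q$ only at $v$, and define the convex functions
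$$c_k(z):=\max\{k\,c_0(z),\ \lambda(z-v)+1/k\}.$$
For each $z\ne v$ we have $c_k(z)=k\,c_0(z)$ for all large $k$. Hence, for large $k$, the point $v$ is the only maximizer of $c_k$ over $WX$. Also, every run on $c_0$ that avoids $v$ is, for all large $k$, a run on $c_k$ with a wrong output. Letting $k\to\infty$ gives $1-(2T+1)/V\le1/3$.
\end{proof}

Call a vertex of the shadow {\em upper} if it is the unique maximizer of some $(\mu,1)$. Upper vertices correspond to the linear pieces of the function $\mu\mapsto\max_{x\in X}(\mu,1)Wx$.

\begin{proof}[Proof of Theorem \ref{Lower}]
Let $N\ge1$, and put $U_k:=N^{r+1-k}$ for $k=1,\dots,r+1$. Take integer variables $0\le a_{k,i}\le U_k$ for $i=1,\dots,N$, write $\Sigma_k:=\sum_ia_{k,i}$, and impose
\begin{equation}\label{Fold}
\sum_{i=1}^N(-1)^{i-1}a_{k,i}-\Sigma_{k+1}=0\qquad(k=1,\dots,r).
\end{equation}
For $k\le r$, every solution satisfies
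$$\Sigma_k^2-\Sigma_{k+1}^2\ =\ 4\sum_ia_{k,i}\sum_{\substack{j<i\\ i-j\text{ odd}}}a_{k,j}\ \le\ 4U_k\sum_i\lfloor i/2\rfloor a_{k,i}.$$
As the variables $a_{r+1,i}$ are binary, also $\Sigma_{r+1}^2\le\sum_i(2i-1)a_{r+1,i}$. Adding these inequalities gives
$$\Sigma_1^2\ \le\ \varphi(a):=4\sum_{k=1}^rU_k\sum_i\lfloor i/2\rfloor a_{k,i}+\sum_i(2i-1)a_{r+1,i}.$$
Equality holds if each row $(a_{k,i})_i$ has the form $(U_k,\dots,U_k,*,0,\dots,0)$. For $k\le r$, the alternating sum of such a row lies in $[0,U_k]=[0,NU_{k+1}]$. So, filling the rows one after another, we can attain equality for every value $\Sigma_1\in\{0,\dots,N^{r+1}\}$.

Put $w_1a:=\Sigma_1$ and $w_da:=-\varphi(a)$. For each $j=2,\dots,d-1$, add $N$ binary variables $a'_{j,i}$ that occur in no equation. Let $w_j$ be their sum, and subtract $\sum_i(2i-1)a'_{j,i}$ from $w_d$. The shadow lies in the convex set $z_d\le-(z_1^2+\dots+z_{d-1}^2)$, and contains $(N^{r+1}+1)(N+1)^{d-2}$ points of the bounding paraboloid. Each of these points is an upper vertex.

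It remains to put the program in $n$-fold form. The coefficient columns of our variables are among
\begin{equation}\label{Columns}
0,\qquad \pm{\bf1}_k,\qquad \pm{\bf1}_k-{\bf1}_{k-1},
\end{equation}
where ${\bf1}_k$ is the $k$-th unit vector of $\R^r$. Let $B$ be the matrix with these columns, and put $A_1:=(B\ \ 0)$ and $A_2:=(I\ \ I)$. Give each variable its own brick of nonnegative variables. The local right-hand side equals the upper bound of the variable in the position of its column, and is zero elsewhere. This uses $(d+r-1)N$ bricks, and we may pad with zero bricks. All data are polynomial in $N$. Lemma \ref{Queries} completes the proof.
\end{proof}

We will twice use the following observation. Let $X'$ be the set of minimizers over $X$ of an integer linear function $\phi$. If $w_d$ is replaced by $w_d-M\phi$ with $M$ large, the new shadow of $X$ has at least as many upper vertices as the old shadow of $X'$. Indeed, for each of the finitely many vectors $(\mu,1)$ exposing those vertices, all maximizers now lie in $X'$.

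\begin{proof}[Proof of Theorem \ref{Vertices}(b)]
The case $d=2$ has just been proved, so let $d\ge3$. By Wiernik and Sharir \cite{WS}, there are $N$ segments in the plane whose upper envelope has $\Omega(N\alpha(N))$ breakpoints. We may take them rational and in general position. All but at most $2N$ breakpoints are crossings of two segments at an abscissa where no segment ends. Let segment $i$ be the graph of an affine function $f_i$ over $[\beta_i,\gamma_i]$, and put
$$h_i(\mu):=M'\max\{0,\ \beta_i-\mu,\ \mu-\gamma_i\},\qquad H:=\max_i\Bigl(f_i+\sum_{i'\ne i}h_{i'}\Bigr)=\sum_ih_i+\max_i(f_i-h_i).$$
If $M'$ is large, then near each such crossing $\sum_ih_i$ is affine and $\max_i(f_i-h_i)$ is the envelope. So $H$ has $\Omega(N\alpha(N))$ linear pieces.

Keep the variables $a_{k,i}$ and their weights from the preceding proof. Replace each $a'_{j,i}$ by a brick of four nonnegative integer variables with sum $1$. Choose their coefficients in $w_j$ and $w_d$ so that their contributions to $\mu_jw_j+w_d$ are
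$$f_i(\mu_j),\qquad 0,\qquad M'(\beta_i-\mu_j),\qquad M'(\mu_j-\gamma_i),$$
all multiplied by a positive common denominator $\delta$. Let $m_j$ be the sum over $i$ of the first of the four variables. Replace the first equation of \eqref{Fold} by
$$2^{d-2}\Bigl(\sum_i(-1)^{i-1}a_{1,i}-\Sigma_2\Bigr)+\sum_{j=2}^{d-1}2^{j-2}m_j\ =\ 2^{d-2}-1.$$
As before, this is an $n$-fold program with $n=(d+r-1)N$ and a fixed matrix with $r$ linking rows. For each $j$ the matrix has four new columns and one new local row.

Every solution has $\sum_j2^{j-2}m_j\equiv-1\pmod{2^{d-2}}$. Each binary carry lowers $\sum_jm_j$, so $\sum_jm_j\ge d-2$, with equality only if all $m_j=1$. In that case the new equation reduces to the old one. On the set $X'$ of minimizers of $\sum_jm_j$, the program therefore splits into independent parts, and
$$\max_{x\in X'}(\mu,1)Wx\ =\ H_0(\mu_1)+\delta\sum_{j=2}^{d-1}H(\mu_j),$$
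where $H_0$ has at least $N^{r+1}+1$ linear pieces. This function has $\Omega(N^{r+1}(N\alpha(N))^{d-2})$ linear pieces. The observation above gives the bound on vertices, and Lemma \ref{Queries} gives the bound on queries.
\end{proof}

\section{Applications}\label{Applications}

We use the $n$-fold formulations of \cite[Section 3]{DHORW}, and apply Theorem \ref{Main} with $\rank A-\rank A_2$ in place of $r$.

\subsection{Multiway transportation problems}

For $p\times q\times n$ tables with given line sums, the bricks are the $n$ layers. Here $A_1=I_{pq}$, and $A_2$ is the incidence matrix of $K_{p,q}$, of rank $p+q-1$.

\begin{proof}[Proof of Corollary \ref{Threeway}]
We have $\rank A-\rank A_2=(p-1)(q-1)$, which gives the upper bound.

For the lower bound let $p=q\ge3$. We embed the program from the proof of Theorem \ref{Lower} with $r:=p^2-2p=(p-1)^2-1$. Number the vertices of $K_{p,p}$ modulo $2p$ along a Hamiltonian cycle. The other $r$ edges are its {\em chords}. List them as $e_k=\{k,k+\delta_k\}$ for $k=1,\dots,r$, where $\delta_k=3$ for the first $2p$ values of $k$, then $\delta_k=5$ for the next $2p$ values, and so on. If $p$ is odd, the list ends with the $p$ diameters. Consecutive chords cross, since
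$$k<k+1<k+\delta_k<k+1+\delta_{k+1}<k+2p.$$

An oriented cycle of $K_{p,p}$ gives a $p\times p$ table $\gamma$ with zero line sums. Its entries are $1$ on edges traversed from a row to a column, $-1$ on the other edges of the cycle, and $0$ elsewhere. Let $\zeta$ be the table of the Hamiltonian cycle. An integer table with zero line sums vanishes on all chords if and only if it is an integer multiple of $\zeta$.

Every vector in \eqref{Columns} is the restriction of some $\gamma$ to the chords. For $0$, take $\zeta$. For $\pm{\bf1}_k$, close $e_k$ by an arc of the Hamiltonian cycle. Two crossing chords divide that cycle into four arcs, and each pair of opposite arcs closes them into a cycle. The two cycles so obtained traverse the chords in different relative directions. With their reversals they give all four vectors $\pm{\bf1}_k\pm{\bf1}_{k-1}$.

For each variable $0\le a\le U$ of the program, take a cycle $\gamma$ representing its column. Create a layer with the row and column sums of $U\gamma^-$, where $\gamma^-:=\max\{-\gamma,0\}$ entrywise. The nonnegative integer tables with these sums that are supported on the cycle are exactly $U\gamma^-+a\gamma$ for $a=0,\dots,U$. The variable $a$ is an entry of this table, so its weights can be placed on that entry. Let $U^*$ be the sum of all the upper bounds. Add one more layer of this kind, with cycle $\zeta$ and a variable $0\le a_0\le2U^*$ of weight zero. Prescribe the sum of all layers to be $U^*\zeta$ plus the sum of all the tables $U\gamma^-$, including that of the last layer.

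For tables supported on the chosen cycles, this last condition reads
$$\sum a\gamma=(U^*-a_0)\zeta,$$
with the sum taken over the original variables. It holds for some admissible $a_0$ exactly when the left side vanishes on the chords, that is, exactly when \eqref{Fold} holds. These tables are the minimizers of the sum of all entries off the chosen cycles. By the observation preceding the proof of Theorem \ref{Vertices}(b), a suitable shadow has $\Omega(n^{d+r-1})$ vertices. Now apply Lemma \ref{Queries}.
\end{proof}

For $m_1\times\dots\times m_{k-1}\times n$ tables with any fixed family of margins, $\rank A$ is at most the size $m_1\cdots m_{k-1}$ of a layer. So the convex problem over such tables, when bounded, is solvable with $O(n^{d+m_1\cdots m_{k-1}-1+\varepsilon})$ operations and queries.

\subsection{Packing problems}

In the convex bin packing problem of \cite{DHORW} there are $n$ bins and $t$ item types, counting the slack type, with fixed positive weights $v_1,\dots,v_t$. The defining matrix has $A_1=I_t$ and $A_2=(v_1,\dots,v_t)$, so $\rank A-\rank A_2=t-1$. The exponent therefore does not depend on the weights.

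\begin{corollary}
For fixed $d\ge2$, $t$, weights $v_1,\dots,v_t$ and $\varepsilon>0$, convex integer bin packing is solvable with $O(n^{d+t-2+\varepsilon})$ operations and queries.
\end{corollary}

\begin{thebibliography}{99}\small

\bibitem{BO} Y. Berstein and S. Onn, The Graver complexity of integer programming, {\em Ann. Comb.} 13 (2009).

\bibitem{CM} B. Chazelle and J. Matou\v{s}ek, On linear-time deterministic algorithms for optimization problems in fixed dimension, {\em J. Algorithms} 21 (1996).

\bibitem{CS} K. L. Clarkson and P. W. Shor, Applications of random sampling in computational geometry, II, {\em Discrete Comput. Geom.} 4 (1989).

\bibitem{CGST} W. Cook, A. M. H. Gerards, A. Schrijver and \'E. Tardos, Sensitivity theorems in integer linear programming, {\em Math. Program.} 34 (1986).

\bibitem{CEHRW} J. Cslovjecsek, F. Eisenbrand, C. Hunkenschr\"oder, L. Rohwedder and R. Weismantel, Block-structured integer and linear programming in strongly polynomial and near linear time, {\em Proc. SODA} (2021); arXiv:2002.07745.

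\bibitem{DLRV} D. Dadush, A. L\'eonard, L. Rohwedder and J. Verschae, Optimizing low dimensional functions over the integers, {\em Proc. IPCO} (2023); arXiv:2303.02474.

\bibitem{DHORW} J. A. De Loera, R. Hemmecke, S. Onn, U. G. Rothblum and R. Weismantel, Convex integer maximization via Graver bases, {\em J. Pure Appl. Algebra} 213 (2009); arXiv:math/0609019.

\bibitem{DHOW} J. A. De Loera, R. Hemmecke, S. Onn and R. Weismantel, $N$-fold integer programming, {\em Discrete Optim.} 5 (2008).

\bibitem{DDW} A. Del Pia, S. S. Dey and R. Weismantel, Subset selection in sparse matrices, {\em SIAM J. Optim.} 30 (2020).

\bibitem{ESS} H. Edelsbrunner, R. Seidel and M. Sharir, On the zone theorem for hyperplane arrangements, {\em SIAM J. Comput.} 22 (1993).

\bibitem{HS} S. Hart and M. Sharir, Nonlinearity of Davenport--Schinzel sequences and of generalized path compression schemes, {\em Combinatorica} 6 (1986).

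\bibitem{HOR} R. Hemmecke, S. Onn and L. Romanchuk, $N$-fold integer programming in cubic time, {\em Math. Program.} 137 (2013).

\bibitem{KW} V. Koltun and C. Wenk, Matching polyhedral terrains using overlays of envelopes, {\em Algorithmica} 41 (2005).

\bibitem{KLO} M. Kouteck\'y, A. Levin and S. Onn, A parameterized strongly polynomial algorithm for block structured integer programs, {\em Proc. ICALP} (2018).

\bibitem{Mat} J. Matou\v{s}ek, Approximations and optimal geometric divide-and-conquer, {\em J. Comput. System Sci.} 50 (1995).

\bibitem{OR} S. Onn and U. G. Rothblum, Convex combinatorial optimization, {\em Discrete Comput. Geom.} 32 (2004).

\bibitem{ORo} S. Onn and M. Rozenblit, Convex integer optimization by constantly many linear counterparts, arXiv:1208.5639.

\bibitem{RWZ} T. R\"orig, N. Witte and G. M. Ziegler, Zonotopes with large 2D-cuts, {\em Discrete Comput. Geom.} 42 (2009); arXiv:0710.3116.

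\bibitem{Wei} C. Weibel, Maximal $f$-vectors of Minkowski sums of large numbers of polytopes, {\em Discrete Comput. Geom.} 47 (2012); arXiv:1002.0155.

\bibitem{WS} A. Wiernik and M. Sharir, Planar realizations of nonlinear Davenport--Schinzel sequences by segments, {\em Discrete Comput. Geom.} 3 (1988).

\bibitem{Yar} D. Yarotsky, Error bounds for approximations with deep ReLU networks, {\em Neural Networks} 94 (2017).

\end{thebibliography}

\end{document}
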